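\documentclass[prl,onecolumn,amsmath,amsfonts]{revtex4}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Formation of stabilized vector solitons in slow collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a slow collision of two equal, mutually incoherent Townes solitons, stabilized by a periodic modulation of the nonlinearity, produces two stabilized vector solitons without collapse. For wide solitons and small relative speed $v$, the fraction of power exchanged is asymptotic to $\pi^2/[8\ln(1/v)]$. This law is independent of the modulation, and of the impact parameter up to a sharp cutoff. We also prove that solitons released from rest form a long-lived bound state in which they exchange their components many times. Both results hold for the time-dependent wave equations themselves.
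\end{abstract}

\maketitle

Collisions are the classical test of a solitary wave. In the integrable one-dimensional Manakov system, two solitons with orthogonal polarizations cross without exchanging any power \cite{Manakov}. In two dimensions the same test cannot be made directly, since the Townes soliton of a Kerr medium collapses or spreads when it is perturbed \cite{Sulem}.

A periodic modulation of the nonlinearity was proposed as a remedy for layered optical media and for Bose--Einstein condensates \cite{management,MPT}. Montesinos, P\'erez-Garc\'{\i}a and Michinel \cite{MPM} extended it to several components. Their simulations showed that slow collisions turn two stabilized Townes solitons (STS) into two stabilized vector solitons (SVS). At zero speed they found a quasi-bound state, whose nature they left open. Further simulations and effective-particle models were given in Ref.~\cite{nbody}. Averaged equations have been derived and shown to arrest collapse \cite{averaged,AYO}, while simulations of the full equation show a slow decay of the solitons \cite{Itin}. The recent Ref.~\cite{AYO} lists the rigorous description of the unaveraged vector system as an open problem. Rigorous results on slow interactions are available for autonomous equations, such as one-dimensional Schr\"odinger equations and systems \cite{HL,MN}. We know of no proof that collisions create SVSs, and of no formula for the power exchanged.

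In this paper we give both, in the regime of wide and slow solitons, and we establish the bound state on a long time interval. The mechanism is a repulsion forced by the conserved overlap of the two components. It is absent from the Gaussian ansatz of Ref.~\cite{MPM}, and at large distances it dominates the attraction which that ansatz describes. We borrow two ideas. The energy cost of keeping distant states orthogonal appears in work on orthonormal Schr\"odinger systems \cite{FGL}. The correction of a soliton's momentum by that of the nearby radiation follows Ref.~\cite{Jendrej}.

{\em The model.-} We consider the Manakov case of Ref.~\cite{MPM},
\[
i\partial_tu=-\tfrac12\Delta u+g(t)|u|^2u,\qquad u(t,\cdot):\mathbb R^2\to\mathbb C^2,\qquad g(t)=g_0[1+h(\Omega t)].
\]
Here $g_0<0$, and $h\ne0$ is bounded, even, $2\pi$-periodic and of zero mean. This includes $g_0+g_1\cos\Omega t$ for every $g_1\neq0$, and two-layer media. For solitons of width $L$ we measure $x$ in units of $L$, $t$ in units of $2L^2$ and $u$ in units of $(2|g_0|L^2)^{-1/2}$. Then
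\begin{equation}\label{nls}
i\partial_tu+\Delta u+[1+h(t/\ep)]|u|^2u=0,\qquad \ep=\frac1{2\Omega L^2}.
\end{equation}
Thus, for any fixed modulation, $\ep\to0$ is the limit of wide solitons. Equation (\ref{nls}) is locally well posed in $H^N$, $N\ge2$, and a solution continues while this norm is bounded. We write $\ip{f}{f'}={\rm Re}\int\bar f\cdot f'$, and take gradients and Hessians of functionals with respect to this product.

Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$. Put $\Lambda=1+x\cdot\nabla$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\omega=\langle x\rangle^{-1/2}e^{-|x|}$. We use the following classical facts \cite{Q}. First, $Q\ge c\,\omega$ and $|\partial^\alpha Q|\le C_\alpha\omega$. Second, $\mathsf L_1=-\Delta+1-Q^2$ is nonnegative, with kernel spanned by $Q$. Third, $\mathsf L_3=-\Delta+1-3Q^2$ is nonnegative on $Q^\perp$, its kernel is spanned by $\partial_1Q,\partial_2Q$, and $\mathsf L_3\Lambda Q=-2Q$. Consequently $\mathsf L_1$ is $H^1$-coercive on $Q^\perp$, and $\mathsf L_3$ is $H^1$-coercive on $\{Q,\Lambda Q,x_1Q,x_2Q\}^\perp$.

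{\em Stabilized solitons.-} Fix an integer $k>20$ and put $K=12k$. Equation (\ref{nls}) has the Hamiltonian $\mathcal K+(1+h)\mathcal P$, with $\mathcal K=\frac12\int|\nabla u|^2$ and $\mathcal P=-\frac14\int|u|^4$. Let $\mathcal C$ consist of the real functionals with the following two properties. Their densities are constant-coefficient polynomials in the field, its conjugate and their derivatives, with terms of degree at least four. They are invariant under $U(2)$, $O(2)$ and the boosts $u\mapsto e^{i\xi\cdot x}u$. The class $\mathcal C$ is closed under Poisson brackets. It is also closed under brackets with $\mathcal K$, because a boost changes $\mathcal K$ by multiples of the momentum and the power.

We average over $\tau=t/\ep$ by Lie transforms \cite{SVM}, working with formal series in $\ep$. Suppose that the terms of order below $n$ are independent of $\tau$, and let $\mathcal G_n$ be the zero-mean primitive of the oscillating part of the term of order $n$. The formal time-one flow of $\ep^{n+1}\mathcal G_n$ removes that oscillating part and otherwise changes only higher orders. Since $h$ is even, each step preserves the invariance under $(\tau,\psi)\mapsto(-\tau,\bar\psi)$.

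Let $G$ be the zero-mean primitive of $h$, and $\rho=|\psi|^2$. The first step is $u=e^{i\ep G\rho}\psi$, as in Ref.~\cite{averaged}, and gives
\[
\mathcal K+\mathcal P+\ep G\int\nabla\rho\cdot{\rm Im}(\bar\psi\cdot\nabla\psi)+\tfrac12\ep^2G^2\int\rho|\nabla\rho|^2 .
\]
The second step adds $\ep^2$ times a bracket of $\mathcal K+\mathcal P$ with $\mathcal G_1$, which has zero mean, and terms of higher order. After $K$ steps we obtain
\begin{equation}\label{H}
\mathcal H=\mathcal K+\mathcal P+\ep^2\mathcal N+\sum_{n=3}^{K-1}\ep^n\mathcal H_n,\qquad \mathcal N=\tfrac12\overline{G^2}\int\rho|\nabla\rho|^2,
\end{equation}
where $\overline{G^2}>0$ is the mean of $G^2$, and the $\mathcal H_n\in\mathcal C$ are invariant under conjugation.

Truncating the transformation and its inverse after order $\ep^K$ gives maps $\Phi_\tau$ and $\Psi_\tau$. They are differential polynomials, Lipschitz and periodic in $\tau$. They differ from the identity by nonlinear terms of size $O(\ep)$, and they commute with translations and with the symmetries of $\mathcal C$. The formal identities now become exact identities with remainders. If $u$ solves (\ref{nls}) and $\psi=\Psi_{t/\ep}(u)$, then
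\begin{equation}\label{avg}
i\partial_t\psi=\mathcal H'(\psi)+r,\qquad r=\ep^KP_1(u),\qquad \Phi_{t/\ep}(\psi)=u+\ep^KP_2(u).
\end{equation}
The $P_j$ are differential polynomials with bounded coefficients and no constant term. The same holds for the opposite transformation. Let $m\ge2$ bound the orders of all these polynomials and of $\mathcal H'$, and set $N=4m+6mK$.

Put $\cE=\mathcal H+\frac12\|\psi\|_2^2$. For a real radial $R$ and a unit vector $e\in\mathbb C^2$, the symmetries make $\cE'(Re)$ a real radial multiple of $e$. We solve $\cE'(Re)=0$ order by order, with $R=Q+\sum_{n=2}^{K-1}\ep^nR_n$. Each step reads $\mathsf L_3R_n=f_n$, where $f_n$ is at least cubic in the previous terms. It is solvable because $\mathsf L_3$ is invertible on radial functions. Writing $R_n=(1-\Delta)^{-1}(f_n+3Q^2R_n)$ gives the decay of $R_n$. Hence
\begin{equation}\label{R}
|\partial^\alpha(R-Q)|\le C_\alpha\ep^2\omega,\qquad |\partial^\alpha\cE'(Re)|\le C_\alpha\ep^K\omega^3 .
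\end{equation}
We put $M=\|R\|_2^2$ and define the STS profile by $U_\tau e=\Phi_\tau(Re)$, so that $U_\tau=Qe^{i\ep G(\tau)Q^2}+O(\ep^2)$. For every unit vector $e$, the field $e^{it}U_{t/\ep}e$ solves (\ref{nls}) up to $O(\ep^K)$. When both entries of $e$ are nonzero it is an SVS in the sense of Ref.~\cite{MPM}.

The stabilization can be read from the scaling $R^\lambda=\lambda R(\lambda x)$, under which $\mathcal K+\mathcal P$ is multiplied by $\lambda^2$ and $\mathcal N$ by $\lambda^6$. Stationarity at $\lambda=1$ gives $(\mathcal K+\mathcal P)(Re)=-3\ep^2\mathcal N(Qe)+O(\ep^3)$. The second derivative then gives
\begin{equation}\label{soft}
\ip{\cE''(Re)\Lambda Re}{\Lambda Re}=24\ep^2\mathcal N(Qe)+O(\ep^3)>0 .
\end{equation}

{\em Manakov interactions of STSs.-} From now on
\[
\ep^k\le v\le\ep^{20},\qquad \ell=\ln(1/v),\qquad \nu=v\ep^{-3}\le v^{17/20}.
\]
Let $\sigma$ be the matrix that exchanges the two components, and call $f$ symmetric if $f(-x)=\sigma f(x)$. The flow preserves this property. Two equal incoherent solitons have it in their center-of-mass frame, up to constant phases of the components. We take any symmetric $u(0)$ within distance $v^2$ in $H^N$ of
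\begin{equation}\label{data}
\big(e^{ib_0\cdot(x-q_0)}U_0(x-q_0),\ e^{-ib_0\cdot(x+q_0)}U_0(x+q_0)\big).
\end{equation}
We say that $u$ is a {\em soliton pair} on $[0,T]$ if it exists there and, for some Lipschitz functions $\gamma,\theta,q$ with $\theta(0)=O(v)$,
\begin{equation}\label{pair}
\big\|u(t)-e^{i(t+\gamma)}e^{i\theta\sigma}\big(U_{t/\ep}(x-q),\,U_{t/\ep}(x+q)\big)\big\|_{H^2}\le C\nu .
\end{equation}
The solitons at $\pm q$ then have polarizations $(\cos\theta,i\sin\theta)$ and $(i\sin\theta,\cos\theta)$. Each has exchanged the fraction $\sin^2\theta$ of its power.

Let $\Gamma_\beta(s)$ be the path of a point that starts at $(3,\beta)$ with velocity $(-1,0)$ and is reflected specularly by the unit circle if it meets it.

\medskip\noindent{\bf Theorem 1 (collisions).} {\em Fix $h$, $k$, $A\ge3$ and $\beta\ne\pm1$. Let $q_0=\frac\ell2(3,\beta)$ and $b_0=(-v/4,0)$, so that the relative speed is $v$ and the impact parameter is $\beta\ell$. For small $\ep$, the solution is a soliton pair on $[0,A\ell/v]$, and
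\[
2q(t)=\ell\,\Gamma_\beta(vt/\ell)+O(\ell^{1/2}).
\]
If $|\beta|<1$, then for $3\ell\le vt\le A\ell$
\begin{equation}\label{law}
\theta(t)=\frac{\pi}{\sqrt{8\ell}}+O(\ell^{-1}),\qquad
\sin^2\theta(t)=\frac{\pi^2}{8\ln(1/v)}\,\big[1+O(\ell^{-1/2})\big].
\end{equation}
If $|\beta|>1$, then $|\theta|\le v^{c}$ throughout, for some $c>0$.}

\medskip\noindent{\bf Theorem 2 (bound state).} {\em Fix $h$ and $k$, and let $q_0=(\ell/2,0)$ and $b_0=0$, so that $v=e^{-\ell}$ now only labels the initial distance. For small $\ep$, the solution is a soliton pair on $[0,v^{-3/2}]$, and there
\[
\ell-1\le2|q|\le\ell+\tfrac12\ln\ell+C,\qquad c\,v\ell^{-1}\le\dot\theta\le C\,v\ell^{-1/2}.
\]
In particular, the solitons exchange their components completely at least $c\,v^{-1/2}/\ell$ times.}

\medskip
The constants $c,C>0$ depend only on $h,k,A,\beta$. Time derivatives are understood almost everywhere. In the proofs we use that $\ep^K\le v^{12}$ and that every power of $\ell$ is small compared with $1/\ep$.

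{\em The interaction energy.-} Put $d=2|q|$ and $f_\pm=f(x\mp q)$, and assume $\ell-\ln\ell\le d\le\ell^2$. Then $\ell^Ce^{-d}\le\nu$ for any fixed $C$. We use the real symmetric fields
\[
W=(R_+,R_-),\quad Y_j=\partial_{q_j}W,\quad X_j=\big((x-q)_jR_+,-(x+q)_jR_-\big),\quad W_\Lambda=\big((\Lambda R)_+,(\Lambda R)_-\big).
\]
They satisfy $\ip{X_j}{Y_l}=M\delta_{jl}$. Set $F=\cE'(W)$ and $\cL=\cE''(W)$. The basic overlap bounds are
\begin{equation}\label{overlap}
\int\omega_+\omega_-\le Cd^{1/2}e^{-d},\qquad \int\omega_+^2\omega_-^2\asymp d^{-1/2}e^{-2d},\qquad \omega_+\omega_-^2\le Cd^{-1/2}e^{-d}e^{-|x+q|}.
\end{equation}
The first two follow in the elliptic coordinates $|x\mp q|=\frac d2(\cosh\xi\mp\cos\vartheta)$, for which $dx=|x-q||x+q|\,d\xi\,d\vartheta$. The third follows from the triangle inequality.

The field $F$ is real and symmetric. Its first component is odd in $R_+$ and even in $R_-$. By (\ref{R}), that component and its $x$- and $q$-derivatives are therefore bounded by $C(\omega_+\omega_-^2+\ep^K\omega_+^3)$. Hence
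\begin{equation}\label{F}
\|F\|_2\le Cd^{-1/2}e^{-d}+Cv^{12},\qquad |\ip{F}{Y_j}|\le Cd^{-1/2}e^{-2d}+Cv^{12},\qquad \ip{F}{W_\Lambda}=O(\nu^2).
\end{equation}
The same bounds hold for any field that obeys this pointwise estimate.

Define three functions of $d$ by
\[
MS=\int R_+R_-,\qquad 2M\kappa=-\ip{F}{\sigma W},\qquad I=\cE(W)-2\cE(Re).
\]
We claim that, with $\kappa_0=(\int Q^3e^{x_1})^2/(\sqrt{8\pi}\,\|Q\|_2^2)$,
\begin{equation}\label{asym}
\kappa=\kappa_0d^{-1/2}e^{-d}[1+O(d^{-1})],\qquad S=\tfrac12\kappa_0d^{1/2}e^{-d}[1+O(d^{-1})],\qquad -I\asymp d^{-1/2}e^{-2d},
\end{equation}
and that the first two formulas also hold for $-\kappa'$ and $-S'$.

Indeed, (\ref{R}) and (\ref{overlap}) give $M\kappa=Q*Q^3$, $MS=Q*Q$ and $I=-\frac12Q^2*Q^2$ at the point $2q$, up to relative errors $O(\ep^2)$. The same applies to the derivatives of the first two. Now $Q=\mathsf G*Q^3$, with $\mathsf G=K_0(|x|)/2\pi$ and $\mathsf G*\mathsf G=|x|K_1(|x|)/4\pi$. So $Q*Q^3$ and $Q*Q$ are the convolutions of these two kernels with $Q^3*Q^3$, which is $O(e^{-5|x|/2})$ together with its derivatives. The expansion $K_{0,1}(d)=(\pi/2d)^{1/2}e^{-d}[1+O(d^{-1})]$ proves the claim.

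Finally, consider the Hessian. Differentiate the $U(2)$ covariance of $\cE'$, and the identity $\cE'(e^{i\xi\cdot x}\psi)=e^{i\xi\cdot x}[\cE'(\psi)-2i\xi\cdot\nabla\psi+|\xi|^2\psi]$, at a single soliton. The other soliton contributes $O(\ell^Ce^{-d})$. Together with $\mathsf L_3\Lambda Q=-2Q$, this gives, in $L^2$,
\begin{equation}\label{L}
\cL\sigma W=O(\nu),\qquad \cL\,iX_j=2iY_j+O(\nu),\qquad \cL W_\Lambda=-2W+O(\ep^2).
\end{equation}

{\em Modulation equations.-} While $\psi$ stays close to a pair of distant solitons, the implicit function theorem gives $\gamma,\theta,q$ and a symmetric $w$ such that
\begin{equation}\label{dec}
\psi=e^{i(t+\gamma)}e^{i\theta\sigma}(W+w),\qquad \ip{w}{iW}=\ip{w}{i\sigma W}=\ip{w}{X_j}=0 .
\end{equation}
The relevant Jacobian is close to $-{\rm diag}(2M,2M,M,M)$. We split further
\[
w=aW_\Lambda+ib\cdot X+\mu\,\sigma W+z,\qquad a=\frac{\ip{w}{W_\Lambda}}{\|W_\Lambda\|_2^2},\quad b_j=\frac{\ip{w}{iY_j}}M,\quad \mu=\frac{\ip{w}{\sigma W}}{2M}.
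\]

Define $S_0$ and $\cE_0$ by $\ip{\psi(0)}{\sigma\psi(0)}=2MS_0$ and $\cE(\psi(0))=2\cE(Re)+\cE_0$. By the parity argument used for $F$, the field $\psi(0)$ equals (\ref{data}) with $R$ in place of $U_0$, up to errors $O(\ep)(\omega_+\omega_-^2,\omega_+^2\omega_-)$ and $O(v^2)$. It follows that $\|\psi(0)\|_2^2=2M+O(v^2)$ and $\|w(0)\|_{H^1}\le Cv$. In Theorem 1 we get
\begin{equation}\label{init1}
S_0=O(v^2),\qquad \cE_0=Mv^2/16+O(v^3),
\end{equation}
and $\theta(0)$, $q(0)-q_0$, $b(0)-b_0$ are $O(v^2)$. In Theorem 2 we get $\theta(0)=O(v)$ and
\begin{equation}\label{init2}
S_0=S(\ell)+O(\ep v),\qquad \cE_0=I(\ell)+O(\ep v^2)\le-c\,\ell^{-1/2}v^2 .
\end{equation}

We argue by continuity, on an initial part of the time interval of either theorem on which
\begin{equation}\label{boot}
\|u\|_{H^{m+2}}\le3\|Q\|_{H^{m+2}},\quad \|u\|_{H^N}\le v^{-1},\quad \|w\|_{H^1}\le v\ep^{-2},\quad \ell-\ln\ell\le d\le\ell^2 .
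\end{equation}
These bounds hold strictly at $t=0$, and we will improve each of them.

Moser's product estimate gives $\|P(u)\|_{H^{N-m}}\le C\|u\|_{H^N}$ for the polynomials above. So the two remainders in (\ref{avg}) are at most $v^{10}$ in $H^{N-m}$, while $w$ and $z$ are $O(v^{-1})$ in that space. Splitting at the frequency $\ep^{-1/(6m)}$ gives
\begin{equation}\label{interp}
\|f\|_{H^{3m}}\le\ep^{-1/2}\|f\|_{H^1}+v^{10}\le\nu\qquad(f=w,\ z).
\end{equation}
Taylor expansions in $w$ therefore have remainders bounded by powers of $\nu$, although $\mathcal H$ contains high derivatives.

By (\ref{avg}), the quantities $\cE(\psi)$, $\|\psi\|_2^2$ and $\ip{\psi}{\sigma\psi}$ change by $O(v^8)$ during a time $v^{-3/2}$. Inserting (\ref{dec}) in the last two gives
\begin{equation}\label{gram}
\ip{w}{W}=O(\nu^2),\qquad \mu=\tfrac12(S_0-S)+O(\nu^2).
\end{equation}
The second relation says that the polarizations must tilt when the overlap of the profiles changes.

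The equation for $w$ is
\begin{equation}\label{weq}
i\partial_tw=-i\dot q\cdot Y+\cE'(W+w)+(\dot\gamma+\dot\theta\sigma)(W+w)+O(v^{10}).
\end{equation}
Pair it with $W$, $\sigma W$ and $iX_j$. By the time derivatives of the conditions in (\ref{dec}), the left sides are $O(\nu|\dot q|)$. The resulting linear system for $\dot\gamma,\dot\theta,\dot q$ is diagonal up to $O(\nu)$. Using $\cE'(W+w)=F+\cL w+O(\nu^2)$ and (\ref{L}), we find
\begin{equation}\label{mod}
\dot\gamma=O(\nu),\qquad \dot\theta=\kappa+O(\nu^2),\qquad \dot q=2b+O(\nu^2).
\end{equation}

{\em Energy balance and the bound state.-} By (\ref{dec}) and (\ref{gram}), the products of $z$ with $W$, $iW$, $\sigma W$, $i\sigma W$, $X_j$ and $W_\Lambda$ are $O(\nu^2)$. Moreover $\ip{z}{iY_j}=0$. Since $z$ is symmetric, its product with either one-soliton part of these fields is half of the full product.

At $\ep=0$, the Hessian at one soliton acts as $\mathsf L_3$ on the real part of the occupied component, and as $\mathsf L_1$ on the three other real parts. The conditions just listed are those needed for its coercivity. A partition of unity at scale $d$ combines the two solitons, with an error $o(1)\|z\|_{H^1}^2$. The terms depending on $\ep$ contribute at most $C\ep^2\|z\|_{H^m}^2$, which is absorbed by (\ref{interp}). Thus $\ip{\cL z}{z}\ge c\|z\|_{H^1}^2-C\nu^3$.

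By (\ref{soft}), $\ip{\cL W_\Lambda}{W_\Lambda}\ge c\ep^2$. By (\ref{L}), $\ip{\cL W_\Lambda}{z}=O(\ep^2\|z\|_2+\nu^2)$. Hence
\begin{equation}\label{coer}
\ip{\cL(aW_\Lambda+z)}{aW_\Lambda+z}\ge c(\ep^2a^2+\|z\|_{H^1}^2)-C\nu^3 .
\end{equation}

We now expand $\cE(W+w)$ to second order. Equations (\ref{F}), (\ref{L}) and (\ref{gram}) give
\begin{align*}
\ip{F}{w}&=M\kappa(S-S_0)+\ip{F}{z}+O(\nu^3),\\
\ip{\cL w}{w}&=2M|b|^2+\ip{\cL(aW_\Lambda+z)}{aW_\Lambda+z}+O(\nu^3).
\end{align*}
Young's inequality for $\ip{F}{z}$, with (\ref{asym}) and (\ref{coer}), yields
\begin{equation}\label{energy}
M|b|^2+M\kappa(S-S_0)+c(\ep^2a^2+\|z\|_{H^1}^2)\le\cE_0+Cd^{-1/2}e^{-2d}+C\nu^3 .
\end{equation}
Here $\nu^3\le v^{5/2}$. The term $M\kappa S\sim\frac12M\kappa_0^2e^{-2d}$ is the exchange repulsion. It exceeds the attraction $I$ by a factor of order $\sqrt d$. (In one dimension the two corresponding terms are $\pm32\,d\,e^{-2d}$ to leading order, and they cancel.)

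In Theorem 1, Eqs. (\ref{init1}) and (\ref{energy}) give $d\ge\ell-C$ and $|b|\le Cv$. Then (\ref{mod}) gives $d\le C\ell$ for $t\le A\ell/v$.

In Theorem 2, Eqs. (\ref{init2}) and (\ref{energy}) give
\[
\kappa S_0\ge(1-C\ell^{-1/2})\,\kappa S+c\,\ell^{-1/2}v^2 .
\]
The first term on the right forces $d\ge\ell-1$. Since $\kappa S_0\le Cve^{-d}$, the second forces $d\le\ell+\frac12\ln\ell+C$. The bounds on $\dot\theta$ in Theorem 2 then follow from (\ref{asym}) and (\ref{mod}).

In both cases
\begin{equation}\label{small}
|b|+\ep|a|+\|z\|_{H^1}\le Cv,\qquad |\mu|\le C\ell^{1/2}v .
\end{equation}
So $\|w\|_{H^1}\le Cv/\ep$, and the last two bounds in (\ref{boot}) are improved. Put $V=\Phi_{t/\ep}(e^{i(t+\gamma)}e^{i\theta\sigma}W)$. By (\ref{avg}) and (\ref{interp}),
\begin{equation}\label{uV}
\|u-V\|_{H^{m+2}}\le C\nu .
\end{equation}
This improves the first bound in (\ref{boot}). It also gives (\ref{pair}), since the cross terms in $V$ are $O(\nu)$.

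{\em Control of short waves.-} It remains to improve the $H^N$ bound, that is, to show that the modulation does not pump short waves. We use the local smoothing effect \cite{smoothing}. Put $E=\|u\|_{H^N}$ and $B_n=\|\langle x\rangle^{-3/2}u\|_{H^n}$. Write $|u|^2u=|u-V|^2(u-V)+\mathcal R$.

Each term of $\mathcal R$ contains a factor $V$, and $\|\langle x\rangle^3V\|_{W^{N,\infty}}\le\ell^C$. Its other two factors are $V$ or $u-V$, which are bounded. Apply the product estimate on unit squares and sum with the weights. With (\ref{uV}) this gives, for $n\le N$,
\[
\|\langle x\rangle^{3/2}\mathcal R\|_{H^n}\le\ell^C(1+B_n),\qquad \big\||u-V|^2(u-V)\big\|_{H^N}\le C\nu^2(1+E).
\]
Therefore
\begin{equation}\label{E}
\frac{dE^2}{dt}\le\ell^C(1+B_N^2)+C\nu^2(1+E^2).
\end{equation}

Now consider
\[
\mathcal M=\sum_{|\alpha|=N-1}{\rm Im}\int\partial^\alpha\bar u\cdot\Big(\frac{x}{\langle x\rangle}\cdot\nabla\Big)\partial^\alpha u .
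\]
The Hessian of $\langle x\rangle$ is at least $\langle x\rangle^{-3}$, and $|\Delta^2\langle x\rangle|\le C\langle x\rangle^{-3}$. The virial identity therefore gives
\begin{align*}
\dot{\mathcal M}&\ge cB_N^2-\ell^C(1+B_{N-1})B_N-C\nu^2(1+E^2)\\
&\ge\tfrac c2B_N^2-\ell^{C'}-C\nu^2(1+E^2).
\end{align*}
In the second line we used $B_{N-1}\le CB_N^{1-1/N}$, which follows by interpolation and conservation of power. Similarly $|\mathcal M|\le CE^{2-1/N}$.

Choose $C_1$, and then $C_2$, large. The quantity $\mathcal Y=E^2-\ell^{C_1}\mathcal M+\ell^{C_2}$ is then comparable to $E^2+\ell^{C_2}$, and by (\ref{E}) it obeys $\dot{\mathcal Y}\le\ell^C(1+\nu^2\mathcal Y)$. For $t\le v^{-3/2}$ we have $\ell^C\nu^2t\le\ell^Cv^{1/5}\le1$. Hence $E^2\le\ell^Cv^{-3/2}<v^{-2}/4$.

All the bounds in (\ref{boot}) are now improved, so they hold on the whole interval. This proves Theorem 2, and the first assertion of Theorem 1.

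{\em The exchange force.-} For a collision we also need $\dot b$. Let $\chi_0$ be smooth, equal to $1$ for $|x|\le3/8$ and to $0$ for $|x|\ge1/2$. Put
\[
\chi=\chi_0\Big(\frac{x-q}\ell\Big)-\chi_0\Big(\frac{x+q}\ell\Big),\qquad D_j=\chi\partial_j+\tfrac12(\partial_j\chi),\qquad \Pi_j=\tfrac12\ip{iw}{D_jw}=O(\nu^2).
\]
The operator $D_j$ is antisymmetric, and $\chi=\pm1$ within distance $3\ell/8$ of $\pm q$. So $D_jW+Y_j$ and $D_jY_l+\partial_{q_j}Y_l$ are $O(v^{1/3})$ in $L^2$. We write $\simeq$ for equality up to $O(\nu^2v^{1/3})$, which includes all terms $O(\nu^3)$.

We have $M\dot b_j=-\ip{i\partial_tw}{Y_j}+\ip{w}{i\partial_tY_j}$ and $\dot\Pi_j\simeq\ip{i\partial_tw}{D_jw}$. Inserting (\ref{weq}) and using $\cL Y_j=\partial_{q_j}F$, we obtain
\begin{align*}
M\dot b_j&\simeq-\ip{F}{Y_j}-\ip{\partial_{q_j}F}{w}-\tfrac12\ip{(\partial_{q_j}\cL)w}{w}-\dot\theta\ip{\sigma W}{Y_j}-\Theta_j,\\
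\dot\Pi_j&\simeq-\ip{D_jF}{w}+\ip{\cL w}{D_jw}+\Theta_j,
\end{align*}
where $\Theta_j=\ip{(\dot\gamma+\dot\theta\sigma)Y_j-i\partial_tY_j}{w}$ cancels in the sum.

Up to coefficients of size $O(\nu)$, whose derivatives are also $O(\nu)$, we have $\cL=-\Delta+1+\mathcal V_++\mathcal V_-$. Here $\mathcal V_\pm$ are symmetric differential operators whose coefficients are exponentially decaying functions of $x\mp q$. Integration by parts gives
\[
\ip{\mathcal V_\pm w}{D_jw}\simeq\pm\ip{\mathcal V_\pm w}{\partial_jw}=\tfrac12\ip{(\partial_{q_j}\mathcal V_\pm)w}{w}.
\]
These terms cancel the one containing $\partial_{q_j}\cL$. What is left of $\ip{\cL w}{D_jw}$ is
\[
\ip{-\Delta w}{D_jw}={\rm Re}\int(\nabla\chi\cdot\nabla\bar w)\cdot\partial_jw-\tfrac14\int(\partial_j\Delta\chi)|w|^2 .
\]
On the support of $\nabla\chi$ the field $w-z$ is $O(\nu v^{1/3})$ in $H^1$. So this expression is $O(\ell^{-1}\|z\|_{H^1}^2+\nu^2v^{1/3})$.

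Next consider $\ip{(\partial_{q_j}+D_j)F}{w}$. The part $ib\cdot X$ of $w$ contributes zero because $F$ is real. By (\ref{F}), the part $aW_\Lambda$ contributes $O(\nu^3)$ and $z$ contributes $O(\kappa\|z\|_2+v^{12})$. The last part contributes
\[
\mu\,\partial_{q_j}\ip{F}{\sigma W}-\mu\ip{F}{\sigma(Y_j+D_jW)}\simeq-2M\mu\,\partial_{q_j}\kappa\simeq MS\,\partial_{q_j}\kappa ,
\]
by (\ref{gram}) and (\ref{init1}). Also $\dot\theta\ip{\sigma W}{Y_j}\simeq M\kappa\,\partial_{q_j}S$. Altogether,
\begin{equation}\label{force}
\frac{d}{dt}(Mb+\Pi)=-M\nabla_q(\kappa S)+O\big(d^{-1/2}e^{-2d}+\kappa\|z\|_2+\ell^{-1}\|z\|_{H^1}^2+\nu^2v^{1/3}\big).
\end{equation}
The last error is at most $v^{2+1/30}$.

{\em The exchange law.-} Let a prime now denote the derivative in $s=vt\in[0,A\ell]$, and put
\[
\hat q=\frac q{|q|},\qquad \eta=\frac4v\Big(b+\frac\Pi M\Big),\qquad y=\frac{\sqrt8\,\kappa_0}{v}\,e^{-d},\qquad \Xi=1-|\eta|^2-y^2 .
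\]
Both $\eta$ and $y$ are bounded. Equation (\ref{energy}) gives $\|z\|_{H^1}^2\le Cv^2(|\Xi|+\ell^{-1/2})$. With (\ref{asym}) and (\ref{small}), Eqs. (\ref{mod}) and (\ref{force}) become
\begin{equation}\label{ode}
2q'=\eta+O(v^{1/2}),\qquad \eta'=y^2\hat q+O(\delta),\qquad \theta'=\frac{y}{\sqrt{8d}}[1+O(\ell^{-1})]+O(v^{1/2}),
\end{equation}
where $\delta=\ell^{-1/2}y+\ell^{-1}|\Xi|+\ell^{-3/2}$.

Let $p=\eta\cdot\hat q$ and $J=2q\times\eta$. Then
\[
y'=-y[p+O(v^{1/2})],\qquad \Xi'=O(\delta),\qquad J'=O(\ell\delta).
\]
Initially $\Xi=O(v^{1/2})$. As long as $\int_0^sy\le2\pi$, Gronwall's inequality gives
\begin{equation}\label{gron}
|\Xi|+\int_0^s\delta\le C\ell^{-1/2},\qquad |J|=|\beta|\ell+O(\ell^{1/2}).
\end{equation}

Suppose first that $|\beta|>1$. Since $|J|\le d|\eta|$, we get $d\ge|\beta|\ell-O(\ell^{1/2})$ and so $y\le v^{(|\beta|-1)/2}$. Thus (\ref{gron}) holds on the whole interval. Integrating (\ref{ode}) gives the straight path and the bound on $\theta$.

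Suppose now that $|\beta|<1$. Write $y+ip=\varrho e^{i\varphi}$, with $|\varphi|<\pi/2$. Since $d\ge\ell-C$,
\[
\varrho^2=1-\Xi-J^2/d^2\ge1-\beta^2-O(\ell^{-1/2}).
\]
Also $|\hat q'|\le C/\ell$, so $p'=y^2+O(\ell^{-1/2})$. Hence
\begin{equation}\label{angle}
\varphi'=\frac{yp'-py'}{\varrho^2}=y\,[1+O(\ell^{-1/2})].
\end{equation}
It follows that $\int_0^s y\le\pi+O(\ell^{-1/2})$, and again (\ref{gron}) holds on the whole interval.

The function $\zeta={\rm arsinh}(p/y)$ satisfies $\zeta'=\varphi'/\cos\varphi=\varrho\,[1+O(\ell^{-1/2})]$. This lies between $c_\beta=\frac13\sqrt{1-\beta^2}$ and $3$. Moreover $-3\ell\le\zeta(0)\le-\ell$. We may assume $A>1+3/c_\beta$. Then $\zeta$ vanishes at a unique time $s_*$, with $\ell/3\le s_*\le(A-1)\ell$. From $y=\varrho/\cosh\zeta$ we get
\begin{equation}\label{bump}
c\,e^{-3|s-s_*|}\le y\le Ce^{-c_\beta|s-s_*|},\qquad d=\ell+O(1+|s-s_*|).
\end{equation}

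Put $\lambda=\int_0^{A\ell}y^2\ge c$. Integrating the equation for $\eta$, with $|\hat q'|\le C/\ell$, gives
\[
\eta(s)=\eta(0)+\lambda\,\hat q(s_*)\mathbf 1_{s>s_*}+O\big(\ell^{-1/2}+e^{-c_\beta|s-s_*|}\big).
\]
So $2q$ stays within $O(\ell^{1/2})$ of a broken line with a single corner at $s_*$. We have $d\ge\ell-C$ throughout and $d(s_*)=\ell+O(1)$, and the incoming line meets the circle of radius $\ell$ transversally. Therefore
\[
s_*=\big(3-\sqrt{1-\beta^2}\big)\ell+O(\ell^{1/2}).
\]
At the final time $|\eta|^2=1+O(\ell^{-1/2})$. Since $\lambda\ge c$, this forces $\lambda=-2\eta(0)\cdot\hat q(s_*)+O(\ell^{-1/2})$, which is specular reflection.

Finally, (\ref{bump}) allows us to replace $d$ by $\ell$ in the equation for $\theta$, with an integrated error $O(\ell^{-3/2})$. Up to a positive power of $v$, the angle $\varphi$ equals $-\pi/2$ at $s=0$ and $\pi/2$ for $s\ge3\ell$. Thus (\ref{angle}) gives, for $s\ge3\ell$,
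\[
\theta=\frac1{\sqrt{8\ell}}\int_0^sy+O(\ell^{-3/2})=\frac{\pi}{\sqrt{8\ell}}+O(\ell^{-1}).
\]
This is (\ref{law}), and the proof of Theorem 1 is complete.

{\em Conclusions.-} We have proved that slow collisions of incoherent STSs create SVSs in the modulated equations. Conservation of the overlap of the components keeps the solitons about $\ln(1/v)$ widths apart, while power tunnels between them. The resulting fraction $\pi^2/[8\ln(1/v)]$, with $v=2L|v_2-v_1|$ in the units of Ref.~\cite{MPM}, contains neither the modulation nor any constant of the Townes profile. For solitons released from rest the initial overlap is not negligible. The same conservation law then produces the potential well $M\kappa(S-S_0)$, which binds them.

The results are asymptotic and concern equal solitons with Manakov couplings. They do not cover the moderate speeds simulated in Ref.~\cite{MPM}, at which the cores overlap, and the relative error in (\ref{law}) decreases slowly. The bound state is established for a time $e^{3\ell/2}$. Whether it survives for all time remains open.

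\end{document}
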